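\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dep}{\operatorname{dep}}

\begin{document}

\title{\Large\bf Solving a random win-lose game in optimal expected time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much work is needed to find an exact Nash equilibrium of a random game?
We answer this question, up to a constant factor, for random win-lose games: each of $k$ players has $n$ actions, and all payoffs are independent Bernoulli variables with parameter $p=p(n)$.
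For every fixed $k\ge2$ and every $p$, the optimal expected running time is
\[
\Theta\Big(\min\Big\{p^{-k},\ n+p^{-1-1/k},\ \frac{e^{np}-1}{p}\Big\}\Big).
\]
It is attained by a deterministic algorithm that is not told $p$.
The lower bound applies to the number of payoffs read by any algorithm that never errs.
For two players, Collevecchio, Lugosi, Vetta and Zhang obtained expected time $O(n^2)$ outside two windows of densities, which they left open.
Our result closes both windows and replaces $O(n^2)$ by $O((n/\log n)^{3/2})$, the best possible bound that is uniform in $p$.
\end{abstract}

\section{Introduction}

Every finite game has a Nash equilibrium in mixed strategies~\cite{Nash}, but the proof of this fact does not provide a fast way to find one.
This paper concerns the cost of finding one in a game whose payoffs are drawn at random.

\subsection{The cost of finding an equilibrium}

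In the worst case the problem is PPAD-complete~\cite{DGP,CDT}.
It remains so for two-player \emph{win-lose} games, whose payoffs all lie in $\{0,1\}$~\cite{AKV}.
Random games are more tractable.
B\'ar\'any, Vempala and Vetta~\cite{BVV} showed that two-player games with Gaussian or uniform payoffs can be solved in polynomial time with high probability, and asked for an algorithm whose \emph{expected} time is polynomial.
This is a stronger requirement, since exponentially rare games may take exponentially long.

Collevecchio, Lugosi, Vetta and Zhang~\cite{CLVZ} took up the question for $n\times n$ win-lose games with independent Bernoulli$(p)$ payoffs.
They obtained expected time $O(n^2)$ in the three ranges
\[
p\le \frac{0.3849}{n},\qquad
\frac{\log^9n}{n}\le p\le \frac{e^{-52}2^{-8}}{\sqrt n},\qquad
p\ge\frac{0.977}{\sqrt n},
\]
and posed the two remaining windows as an open problem.
Although $n^2$ is the order of the input size, it need not be the true cost, because an algorithm does not have to read the whole game.
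We determine the true cost at every density and for every fixed number of players.

\subsection{Overview and results}

There are $k\ge2$ players, each with $n\ge2$ actions.
The $kn^k$ payoffs are independent, and each equals $1$ with probability $p\in(0,1)$ and $0$ otherwise.
They are stored in a table, and time is measured on a random access machine with words of $O(\log n)$ bits.
An algorithm is \emph{correct} if it outputs an exact Nash equilibrium of every win-lose game, whatever its internal random choices.
A mixed strategy is output by listing its support and the probabilities on it.
For $k\ge3$ these probabilities may have to be irrational, and they are then given exactly as algebraic numbers.
Set
\begin{equation}\label{eq:T}
T=T_k(n,p):=\min\Big\{p^{-k},\ n+p^{-1-1/k},\ \frac{e^{np}-1}{p}\Big\}.
\end{equation}

\begin{tcolorbox}
\begin{theorem}\label{thm:main}
For every $k\ge2$ there are constants $c_k,C_k>0$ with the following properties.
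\begin{enumerate}
\item[(i)] There is a correct deterministic algorithm, which is not given $p$, whose expected running time is at most $C_kT_k(n,p)$ for all $n$ and $p$.
\item[(ii)] For all $n$ and $p$, every correct algorithm reads at least $c_kT_k(n,p)$ payoffs in expectation, even if it is randomized and knows $p$.
\end{enumerate}
\end{theorem}
\end{tcolorbox}

Let $p_*$ be the solution of $e^{np}=p^{-1/k}$, so that $p_*\sim(\log n)/(kn)$.
Comparing the three terms of \eqref{eq:T} gives Table~\ref{tab}.
The cost peaks, up to a constant factor, at $p_*$:
\[
\sup_p T_k(n,p)=\Theta\big((n/\log n)^{1+1/k}\big).
\]
Thus the optimal time is sublinear in the input size at every density.
Its largest exponent decreases as players are added, even though the table grows.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
Range of $p$ & Order of $T$ & Structure sought\\ \hline\hline
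$p\le 1/n$ & $n$ & a cell where nobody can win\\ \hline
$1/n\le p\le p_*$ & $e^{np}/p$ & a line with no win\\ \hline
$p_*\le p\le n^{-k/(k+1)}$ & $p^{-1-1/k}$ & linked trees of wins\\ \hline
$n^{-k/(k+1)}\le p\le n^{-1/k}$ & $n$ & linked trees, or shared wins\\ \hline
$p\ge n^{-1/k}$ & $p^{-k}$ & a cell where everybody wins\\ \hline
\end{tabular}
\caption{The optimal expected running time.}\label{tab}
\end{table}

Section~\ref{sec:prelim} describes the algorithm, which has three steps.
The first runs five fast searches for an equilibrium with small supports.
These are analysed in Sections~\ref{sec:pure}--\ref{sec:trees}.
The second step tries all supports of polylogarithmic size, and the third is an exponential-time method.

We must then show that the third step contributes almost nothing to the expectation.
For $k\ge3$, this follows from the speed of the first step: it reads so little that one game contains far more than $n$ nearly independent opportunities for it to succeed (Section~\ref{sec:many}).
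For $k=2$ and $p$ of order $1/n$, the third step is reached with probability $e^{-O(n)}$, so the constants in the exponents matter.
In Section~\ref{sec:two} we use a method whose cost is the number of cycle packings of a digraph, and we estimate that cost jointly with the probability of having to pay it.
Section~\ref{sec:lower} proves the lower bound.

\subsection{Related work}

The closest work is~\cite{CLVZ}.
From it we take the three-step design, the use of stable cycles in random games, and the idea of combining them with Janson's inequality and sprinkling.
None of its theorems is assumed here.
Equilibria of win-lose games were studied through digraphs by Codenotti, Leoncini and Resta~\cite{CLR}, and the stable cycles of Section~\ref{sec:two} are the undominated induced cycles of Addario-Berry, Olver and Vetta~\cite{AOV}.

Fearnley, Gairing, Goldberg and Savani~\cite{FGGS} studied how many payoffs must be read in the worst case.
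Adaptive search in random graphs was studied by Ferber, Krivelevich, Sudakov and Vieira~\cite{FKSV} and by Conlon, Fox, Grinshpun and He~\cite{CFGH}.
In particular, finding a triangle takes $\Theta(p^{-3/2})$ queries; see~\cite{CFGH}.
Our term $p^{-1-1/k}$ comes from the same balance between building many open structures and closing one of them.
We also use the ball-growing technique of Leighton and Rao~\cite{LR} and Seymour~\cite{Sey}, and the algebraic description of equilibria used by Lipton and Markakis~\cite{LM}.

\section{Equilibria of win-lose games}\label{sec:prelim}

\subsection{Preliminaries}

The action sets $V_1,\dots,V_k$ are disjoint copies of $[n]=\{1,\dots,n\}$.
A \emph{cell} is a profile $\bm a\in V_1\times\dots\times V_k$.
The payoff $u_i(\bm a)$ of player $i$ is an \emph{entry}.
Its \emph{owner} is the action $a_i$, and its \emph{opponents} are the actions $a_j$ with $j\ne i$.
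An entry equal to $1$ is a \emph{win}.
A \emph{line} of player $i$ consists of the $n$ entries $u_i(\cdot,\bm a_{-i})$ with given opponents.

A \emph{box} is a product $X=X_1\times\dots\times X_k$ of nonempty sets $X_i\subseteq V_i$.
Its actions are the members of $\bigcup_iX_i$, and its \emph{size} is their number.
A line \emph{meets} $X$ if all its opponents are actions of $X$.
The \emph{score} of an action is the number of wins that it owns in lines meeting $X$.

\begin{tcolorbox}
\begin{definition}
A box $X$ is \emph{stable} if, for each $i$, every action in $X_i$ has the largest score in $V_i$.
\end{definition}
\end{tcolorbox}

Equivalently, the uniform distributions on $X_1,\dots,X_k$ form a Nash equilibrium.
A stable box with a single cell is a pure Nash equilibrium (PNE).
Stability of a box of size $\ell$ can be tested in time $O(n\ell^{k-1})$ by reading the lines that meet it.

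Throughout, $d:=np$, the number $k$ is fixed, and asymptotic estimates are uniform over the stated range of $p$.
In proving the upper bound we assume that $n$ is large; since $T\ge1$, bounded $n$ can be handled by any exact method.

We use four standard facts.
First, a binomial variable $Y$ with mean $\mu$ satisfies the Chernoff bounds $\PP(|Y-\mu|\ge\eps\mu)\le2e^{-\eps^2\mu/3}$ for $0<\eps\le1$, and $\PP(Y\ge x)\le e^{-x}$ for $x\ge7\mu$ \cite[Section~2.1]{JLR}.
Second, suppose $Y$ counts the members of a given family of arc sets that appear in a random digraph with independent arcs.
Janson's inequality \cite[Theorem~2.18]{JLR} gives $\PP(Y=0)\le\exp(-(\EE Y)^2/\Sigma)$, where $\Sigma$ is the sum, over ordered pairs of intersecting and possibly equal members, of the probability that both appear.
Third, if a function of independent Bernoulli variables with parameters at most $p$ changes by at most $c_w$ when variable $w$ is flipped, then its variance is at most $p\sum_wc_w^2$, by the Efron--Stein inequality \cite[Theorem~3.1]{BLM}.
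Finally, Wald's identity shows that any adaptive procedure satisfies
\begin{equation}\label{eq:wald}
\EE[\text{number of distinct wins read}]=p\,\EE[\text{number of distinct entries read}].
\end{equation}

\subsection{A three-step algorithm}

Put
\[
L:=\lceil\log^3n\rceil,\qquad m:=\lceil\log^5n\rceil,\qquad \gamma:=(4k^2)^{-k}.
\]
Searches A--E are defined below.
On every input, each runs in polynomial time, and either gives up or returns a stable box of size at most $L$.

\begin{tcolorbox}[title={The Algorithm}]
\begin{enumerate}
\item Run Searches A--E in parallel, executing one instruction of each in turn. Stop as soon as one of them returns a box, and output the corresponding equilibrium.
\item If they all give up, test every box of size at most $L$. If one is stable, output the corresponding equilibrium.
\item Otherwise, use the exact method of Section~\ref{sec:many} (for $k\ge3$) or Section~\ref{sec:two} (for $k=2$).
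\end{enumerate}
\end{tcolorbox}

Call a search \emph{efficient} at $p$ if its expected time is $O(T)$ and it gives up with probability $e^{-\Omega(m)}$.
Theorems~\ref{thm:pure}, \ref{thm:line} and~\ref{thm:trees} provide an efficient search at every $p$.
Hence Step~1 has expected time $O(T)$ and fails with probability $e^{-\Omega(m)}$.
Step~2 takes time $e^{O(\log^4n)}$, so its expected cost is $o(1)$.
Step~3 is reached exactly on the event
\[
\B:=\{\text{there is no stable box of size at most }L\}.
\]
Theorems~\ref{thm:many} and~\ref{thm:two} show that its expected cost is also $o(1)$.
These five theorems therefore prove Theorem~\ref{thm:main}(i).

\section{Regime 0: no player mixes}\label{sec:pure}

At both ends of the range, the pure equilibria used in~\cite{CLVZ} can be found quickly.
\emph{Search A} inspects the cells in a fixed order and returns the first at which all $k$ players win.
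\emph{Search B} reads, for $j=1,\dots,n$, the $k$ lines meeting the cell $(j,\dots,j)$, and returns that cell if they contain no win.

\begin{tcolorbox}
\begin{theorem}\label{thm:pure}
Search A is efficient for $p\ge\gamma n^{-1/k}$, and Search B is efficient for $p\le1/n$.
\end{theorem}
\end{tcolorbox}

\begin{proof}
Search A inspects at most $p^{-k}=O(T)$ cells in expectation.
It gives up with probability at most $\exp(-n^kp^k)=e^{-\Omega(n)}$.
The $n$ trials of Search B are independent.
Each takes time $O(n)=O(T)$ and succeeds with probability $(1-p)^{kn}\ge4^{-k}$.
\end{proof}

\section{Regime 1: one player mixes}\label{sec:line}

The next two searches also make trials $j=1,\dots,n$.
Trial $j$ considers the cells $\bm c_a=(a,j,\dots,j)$ for $a\in V_1$, and tries to build a box $X_1\times\{j\}\times\dots\times\{j\}$.

In \emph{Search C}, the trial reads the entries $u_1(\bm c_a)$ in order, and is abandoned at the first win.
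If there is no win, then for each $i\ge2$ it looks for one $a$ with $u_i(\bm c_a)=1$.
These actions form $X_1$.
For $k=2$, the resulting cell is a PNE and is returned at once.

\emph{Search D} is run only when $k\ge3$.
Fix disjoint sets $P_2,\dots,P_k\subseteq V_1$ of size $\lfloor n/k\rfloor$.
For each $i\ge2$, the trial looks for $k$ actions $a\in P_i$ with $u_1(\bm c_a)=u_i(\bm c_a)=1$.
These $k(k-1)$ actions form $X_1$.

In both searches, a trial fails if the required actions do not exist.
For $k\ge3$, a completed box is tested and is returned if it is stable.

\begin{tcolorbox}
\begin{theorem}\label{thm:line}
Search C is efficient for $1/n\le p\le p_*$.
If $k\ge3$, then Search D is efficient for $\gamma n^{-1/2}\le p\le n^{-1/k}$.
\end{theorem}
\end{tcolorbox}

\begin{proof}
For $k=2$, trial $j$ inspects only its own cells $\bm c_a$.
For $k\ge3$, whenever trial $j$ reads an entry of player $i$, all players outside $\{1,i\}$ play $j$.
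So different trials of a search read different entries, and are independent.

Consider Search C, and let $\theta=(1-p)^n$.
Since $np^2=o(1)$, we have $\theta=\Theta(e^{-d})$.
A trial completes a box with probability $\theta(1-\theta)^{k-1}=\Omega(\theta)$.
All actions of player~1 then have score $0$, and action $j$ of each other player has score at least $1$.
For $k\ge3$, the remaining scores depend on unread entries, and the probability that any of them is at least $2$ is $O(np^2)=o(1)$.
Thus a trial succeeds with probability $\Omega(\theta)$, and its expected cost is $O(1/p+\theta n)$.
The expected total cost is $O(e^d/p+n)=O(T)$.
As $e^d\le p^{-1/k}\le n^{1/k}$, all trials fail with probability at most $\exp(-\Omega(n^{1-1/k}))$.

In Search D, the numbers of suitable actions in $P_2,\dots,P_k$ are independent binomial variables with mean at least $\gamma^2/(2k)$.
So a trial completes a box with probability $\Omega(1)$.
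Every action of $X_1$ then has score $1$, the largest possible for player~1.
Action $j$ of each other player has score at least $k$.
The probability that any remaining action has score at least $k+1$ is $O(np^{k+1})=o(1)$.
Hence each trial succeeds with probability $\Omega(1)$, and it costs $O(n)=O(T)$.
\end{proof}

\section{Regime 2: boxes grown from trees}\label{sec:trees}

In the remaining range, we look for a box whose own actions have score $1$ and in which no action has score $2$.
Finding a win costs about $1/p$ reads.
We prepare about $p^{-1/k}$ interchangeable actions for each player, so that their product contains about $1/p$ cells in which to look for a closing win.
The actions are prepared in shallow trees, which keeps the final box small.

\begin{tcolorbox}
\begin{theorem}\label{thm:trees}
Search E is efficient for $p_*\le p\le\gamma n^{-1/2}$.
\end{theorem}
\end{tcolorbox}

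In this range $d\to\infty$ and $T=\Theta(n+p^{-1-1/k})$.

\subsection{The tree procedure}

The procedure takes a parameter $\hat p\in(0,1)$, which will be an estimate of $p$.
Set $s=\lceil\hat p^{-1/k}\rceil$ and $b=\lfloor n\hat p/8\rfloor$, and give up if $b<2$.
Let $h$ be the least positive even integer with $b^h\ge s$, and put $s_t=\min\{b^t,s\}$.
Then $h=O(\log n)$, the numbers $s_0,\dots,s_{h-1}$ are distinct, and $s_0+\dots+s_h\le4s$.

Given a cell $\bm r$, define a bipartite digraph $D_i$ on $V_i\cup V_{i+1}$, with indices modulo $k$.
Two actions $v,w$ on opposite sides determine a cell, in which the other players play as in $\bm r$.
There is an arc $v\to w$ if the entry owned by $w$ at that cell is a win.

Initially all actions are \emph{unused}.
They are kept in linked lists, and an action that becomes used stays used.
The procedure makes up to $m$ of the following trials.

\begin{tcolorbox}[title={One Trial of the Tree Procedure}]
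\begin{enumerate}
\item[(a)] Choose unused \emph{roots} $r_i\in V_i$ and mark them used.
In each $D_i$, grow an out-tree and an in-tree, both with level $0$ equal to $\{r_i\}$ and with levels of sizes $s_0,\dots,s_h$.

To build level $t+1$, scan the unused actions $w$ on the appropriate side.
For each $w$, test the arcs $v\to w$ (out-tree) or $w\to v$ (in-tree), for $v$ in level $t$, until one is found.
If one is found, make $w$ a child of $v$ and mark it used.
Stop when the level is full.

\item[(b)] Let $S_i^+,S_i^-\subseteq V_i$ be the last levels of the out-tree and the in-tree of $r_i$.
For each $i$, read the entries $u_i(\bm a)$ with $a_i\in S_i^-$ and $a_j\in S_j^+$ for all $j\ne i$, until a win is found.
Call it a \emph{closing win}.

\item[(c)] Let $X$ be the box formed by the tree paths that join the coordinates of the $k$ closing wins to their roots.
Test $X$, and return it if it is stable.
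\end{enumerate}
The trial fails if any of these tasks cannot be completed.
\end{tcolorbox}

A trial uses at most $8ks$ actions, and $X$ has size at most $\ell:=2k^2h\le L$.
For two players, $X$ is a cycle that runs from $r_1$ through $S_1^+$ and $S_2^-$ to $r_2$, and returns through $S_2^+$ and $S_1^-$.

\begin{tcolorbox}
\begin{lemma}\label{lem:trial}
Let $p_*\le p\le\gamma n^{-1/2}$, and fix $\hat p\in(p/4,p]$.
Conditionally on all earlier trials, a trial succeeds with probability $\Omega(1)$ and has expected cost $O(n+p^{-1-1/k})$.
\end{lemma}
\end{tcolorbox}

\begin{proof}
We first check that every entry read in (a) or (b) is new.
Every cell inspected in an earlier trial has a coordinate used in that trial, whereas the cells now inspected have none.

Suppose that stage (a) inspects the cell of a pair $(v,w)$, with $w$ unused, and has inspected that cell before.
Each inspection has exactly one unused coordinate, so $w$ had the same role on both occasions.
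If $v$ is not a root, it is the only other non-root coordinate, so it too had the same role.
This is impossible, since $v$ belongs to just one level of one tree.
If $v=r_i$, then $i$ is determined by $w\in V_{i+1}$, and the two trees of $r_i$ read entries of different players.
Finally, the cells of stage (b) have all their coordinates in last levels, unlike those of stage (a), and its $k$ scans concern different players.

\emph{Completing the box.}
Since $ms=o(n)$, each player always has at least $n/2$ unused actions.
As $ps\le1$, each scanned action attaches to level $t$ independently with probability $1-(1-p)^{s_t}\ge ps_t/2$.
The expected number that could attach is at least $ds_t/4\ge2s_{t+1}$.
So stage (a) fails with probability at most $4k\sum_{t<h}e^{-ds_t/48}=o(1)$.
Since $s^kp\ge1$, stage (b) then succeeds with probability at least $(1-1/e)^k$.

\emph{Stability.}
Condition on everything read before the test in (c).
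The opponents of a win read in an earlier trial were used in that trial, so such a win contributes to no score.
The wins read in the present trial are the tree arcs and the closing wins.
A non-root vertex of an out-tree owns exactly one of them, namely the arc from its parent.
A vertex of an in-tree owns the arcs from its children or, if it is in the last level, at most one closing win.
The box contains exactly one root-to-leaf path of each in-tree.
Consequently the known wins contribute exactly $1$ to the score of each action of $X$, at most $1$ to that of any other tree vertex, and $0$ to all other scores.

Each score involves at most $\ell^{k-1}$ unread entries.
The probability that some score is at least $2$ is therefore at most
\[
kn(\ell^{k-1}p)^2+8ks\,\ell^{k-1}p .
\]
The second term is $o(1)$ because $sp=O(\sqrt p)$.
The first is $o(1)$ if $p\le n^{-0.6}$.
If $p\ge n^{-0.6}$, then $h=2$ and $\ell=4k^2$, and the first term is at most $1/4$ by the choice of $\gamma$.
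Hence $X$ is stable with probability at least $1/2$.

\emph{Cost.}
Stage (a) finds at most $8ks$ wins, so by \eqref{eq:wald} its expected cost is $O(s/p)=O(p^{-1-1/k})$.
Stage (b) costs $O(s^k)=O(1/p)$, and stage (c) costs $O(nh^{k-1})$.
If $p\ge n^{-1+1/(2k+2)}$, then $h=O(1)$.
Otherwise $p^{-1-1/k}\ge n^{1+1/(2k)}$, which dominates $nh^{k-1}$.
\end{proof}

\subsection{An efficient search for Regime 2}

\emph{Search E} reads entries in a fixed order until it has seen $m$ wins, and gives up if there are fewer.
If this takes $\tau$ reads, it lets $\hat p$ be the largest integer power of $2$ not exceeding $2m/(3\tau)$.
It then runs the tree procedure.

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
The estimate has expected cost $O(m/p)=O(p^{-1-1/k})$.
By the Chernoff bound, $3p/4\le m/\tau\le3p/2$ except with probability $e^{-\Omega(m)}$.
In that case $\hat p$ is one of the two powers of $2$ in $(p/4,p]$.

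For each of these two fixed values, apply Lemma~\ref{lem:trial} to the unconditioned game.
It shows that the tree procedure has expected cost $O(T)$ and gives up with probability $e^{-\Omega(m)}$.
Adding the bounds for the two values accounts for the dependence between $\hat p$ and the game.
All other values of $\hat p$ together contribute $n^{O(1)}e^{-\Omega(m)}=o(1)$ to the expected cost.
\end{proof}

\section{The last step for three or more players}\label{sec:many}

We use the following result \cite[Section~12.6]{BPR}.
Given an integer polynomial of degree $D\ge2$ in $N$ variables, with coefficients of at most $\beta$ bits, one can compute a point in every connected component of its real zero set with $D^{O(N)}$ arithmetic operations on integers of $\beta D^{O(N)}$ bits.
The coordinates of each point are given as rational functions of one specified real algebraic number.

Write the probability of action $v$ as $x_v=\xi_v^2$.
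Equilibria then correspond to the real solutions of
\[
\sum_{w\in V_i}x_w=1,\qquad u_i(\bm x)-u_i(v,\bm x_{-i})=\zeta_v^2\qquad(i\in[k],\ v\in V_i),
\]
where $u_i$ is extended multilinearly.
Summing the squares of the differences between the two sides gives one polynomial of degree at most $4k$ in $2kn$ variables, with coefficients of $O(\log n)$ bits.
Step~3 finds a zero of this polynomial in time $2^{O(n)}$.

\begin{tcolorbox}
\begin{theorem}\label{thm:many}
If $k\ge3$, then $\PP(\B)\le2^{-n^{1.2}}$ for all large $n$ and all $p$.
In particular, the expected cost of Step~3 is $o(1)$.
\end{theorem}
\end{tcolorbox}

\begin{proof}
Table~\ref{tab} gives $T=O(n^{4/3})$ and $pT=O(n^{1-1/k})=o(n^{k-2.3})$.
Define a \emph{run} as follows.
Relabel each $V_i$ by an independent uniform permutation, and execute Step~1, aborting once it has read $n^{1.4}$ distinct entries or $n^{k-2.3}$ distinct wins.
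By \eqref{eq:wald} and Markov's inequality, a run on a random game returns a stable box with probability $1-o(1)$.
By symmetry, the probability that it returns a box containing a given cell is at most $(L/n)^k$.
Likewise, the probability that it returns a box met by a given line is at most $(L/n)^{k-1}$.

For the purpose of analysis, perform $\lceil n^{1.2}\rceil$ runs in succession.
Before each run, let $R$ be the set of entries read in earlier runs.
Apply the run to a \emph{hybrid game}, obtained from the true game by replacing the entries in $R$ with new independent Bernoulli$(p)$ variables.
Conditionally on the past, the hybrid game has the original distribution.

The true value of every entry in $R$ was seen when that entry was first read.
So $|R|=O(n^{2.6})$, and $R$ contains $O(n^{k-1.1})$ true wins.
By the two symmetry bounds, with conditional probability $1-o(1)$ the run returns a box $X$ such that no entry of $R$ is at a cell of $X$, and no true win in $R$ is on a line meeting $X$.
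This event is determined by the history up to the end of the run.

When it occurs, passing from the hybrid game to the true game leaves the scores of the actions of $X$ unchanged and increases no other score.
Thus $X$ is stable in the true game.
On $\B$, the event must fail in every run, and each failure has conditional probability at most $1/2$.
\end{proof}

\section{The last step for two players}\label{sec:two}

Let $k=2$.
Let $\D$ be the bipartite digraph on $V=V_1\cup V_2$ with an arc $v\to w$ whenever the entry with owner $w$ and opponent $v$ is a win.
Its arcs appear independently with probability $p$.
All cycles below are directed.
A \emph{packing} is a possibly empty collection of vertex-disjoint cycles, and $Z$ denotes the number of packings in $\D$.
We will implement Step~3 in time $n^{O(1)}\min\{4^n,Z\}$, so the following theorem makes its expected cost $o(1)$.

\begin{tcolorbox}
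\begin{theorem}\label{thm:two}
Uniformly in $p$, we have $\EE\big[\min\{4^n,Z\}\,\mathbf 1_{\B}\big]\le e^{-\Omega(n)}$.
\end{theorem}
\end{tcolorbox}

A cycle is \emph{stable} in a digraph if no vertex, on or off the cycle, has two in-neighbours on it.
The vertices of a stable cycle of $\D$ form a stable box.
So on $\B$ there is neither a PNE nor a stable cycle of length at most $L$.

A \emph{sink} is a vertex with no out-neighbour.
An arc into a sink gives a PNE, and so do two sinks on opposite sides.
Hence, in a game with no PNE,
\begin{equation}\label{eq:sinks}
\text{every sink is isolated, and all sinks lie on the same side.}
\end{equation}

\subsection{Equilibria and cycle packings}

Let $M$ be the $V\times V$ matrix with $M_{wv}=1$ if $v\to w$, and $M_{wv}=0$ otherwise.
Call a nonempty set $W\subseteq V$ \emph{basic} if the principal submatrix $M_W$ is invertible, and the vector $z$ that equals $M_W^{-1}\mathbf 1$ on $W$ and $0$ elsewhere satisfies $z\ge0$ and $Mz\le\mathbf 1$.
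Such sets are the terminal bases of the Lemke--Howson algorithm~\cite{LH}.
We include a direct proof of what we need.

\begin{tcolorbox}
\begin{lemma}\label{lem:basic}
Every basic set is the vertex set of a packing, and normalizing $z$ on each side gives a Nash equilibrium.
Every game with no PNE has a basic set.
\end{lemma}
\end{tcolorbox}

\begin{proof}
A nonzero term of $\det M_W$ is a packing with vertex set $W$.
So $W$ meets both sides, and $(Mz)_W=\mathbf 1$ shows that $z$ is nonzero on both sides.
Since $Mz\le\mathbf 1$, every action in $W$ is a best response.

Now suppose there is no PNE, and discard the isolated vertices.
By \eqref{eq:sinks}, both sides remain nonempty and every remaining vertex has an out-neighbour.
Choose positive numbers $\beta_v$ that are linearly independent over $\mathbb Q$, and divide the entries owned by $v$ by $\beta_v$.
In an equilibrium $(x,y)$ of this game, the payoffs $\pi_1,\pi_2$ are positive.
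The vector $z=(x/\pi_2,y/\pi_1)$ satisfies $Mz\le\beta$, with equality on its support $W$.

If $M_W$ were singular, it would have a nonzero rational left null vector.
That vector would be orthogonal to $\beta_W$, which is impossible.
Thus $z_W=M_W^{-1}\beta_W$.
Let $\beta\to\mathbf 1$ along a sequence on which $W$ is constant.
The limit shows that $W$ is basic.
\end{proof}

Step~3 runs two enumerations in parallel, testing each set produced until it finds a basic one.
The first lists all $4^n$ subsets of $V$.
The second lists all packings.
Packings correspond to perfect matchings of the bipartite graph whose biadjacency matrix is $M$ plus the identity.
They can be listed with polynomial delay: choose the partners of the vertices in turn, and use a matching algorithm to discard choices that do not extend.
This gives the running time stated above.

\subsection{The probability that all short cycles are unstable}

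In this subsection and the next, $p\le\sqrt{2/n}$ and $\Delta:=10\sqrt n\ge7d$.
Out-degrees are independent, so for every fixed $\eta>0$,
\begin{equation}\label{eq:deg}
\PP(\text{more than $\eta n$ vertices have out-degree above }\Delta)\le4^ne^{-\eta n\Delta}=e^{-\omega(n)}.
\end{equation}
Put $q=\min\{p,n^{-0.6}\}$.
Write $\D=G\cup H$, where $G$ and $H$ are independent random bipartite digraphs with arc probabilities $(p-q)/(1-q)$ and $q$, respectively.
A cycle $C$ of the complete bipartite digraph is a \emph{candidate} if it has length at most $L$ and is stable in $G\cup C$.
The family of candidates depends only on $G$.

\begin{tcolorbox}
\begin{lemma}\label{lem:defect}
Fix $\eta>0$.
With probability $1-e^{-\omega(n)}$, either $\B$ fails, or some set of at most $\eta n$ vertices meets every candidate contained in $H$.
\end{lemma}
\end{tcolorbox}

\begin{proof}
We use an encoding argument.
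Fix $G$ and an ordering of the candidates.
Let $U_0$ be the set of vertices with out-degree above $\Delta$ in $G\cup H$.
Call $H$ \emph{bad} if both alternatives in the lemma fail and $|U_0|\le\eta n/3$.
By \eqref{eq:deg}, it is enough to bound the probability that $H$ is bad, uniformly in $G$.

Let $H$ be bad, and put $g=\lfloor\eta n/(3L)\rfloor$.
We define sets $U_1,\dots,U_L$ of size $g$ in $L$ rounds.
In round $r$, select $g$ candidates contained in $H$, one after another.
Each is the first that avoids both $U_0\cup\dots\cup U_{r-1}$ and the cycles already selected in this round.
This is possible because at most $\eta n/3+2Lg\le\eta n$ vertices have to be avoided.

A selected cycle $C$ is unstable in $\D$, so some vertex $w$ has two in-neighbours $v,v'$ on $C$.
As $C$ is a candidate, one of these two arcs, say $v\to w$, lies in $H\setminus(G\cup C)$.
Choose one such arc and call it the \emph{defect} of $C$.
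Let $U_r$ be the set of tails of the defects of round $r$.
Altogether there are $t=Lg=\Omega(n)$ defects, with distinct tails.
Let $H'$ be $H$ with the defects deleted.

We claim that at most $(L\Delta)^t$ bad digraphs give the same data $(H',U_0,\dots,U_L)$.
Restore the defects in reverse order of rounds, and suppose that those of the rounds after $r$ have been restored.
No missing arc lies on a cycle of round $r$.
Indeed, these cycles avoid the tails of earlier defects, are mutually disjoint, and do not contain their own defects.
The current digraph is thus a subgraph of $H$ containing all cycles of round $r$, so the selection rule recovers exactly those cycles.

Each of them has exactly one vertex $v$ in $U_r$, the tail of its defect.
Its other vertices lie outside $U_0\cup\dots\cup U_r$, so their out-neighbourhoods in $\D$ are known and have size at most $\Delta$.
The head of the defect lies in one of these out-neighbourhoods.
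There are at most $L\Delta$ choices for it, which proves the claim.

There are at most $16^nL^t$ choices of $(U_0,\dots,U_L)$.
The probability of the outcome $H$ is $(q/(1-q))^t\le(2q)^t$ times that of $H'$.
Summing over $H'$ gives
\[
\PP(H\text{ is bad}\mid G)\le16^n(2L^2\Delta q)^t=e^{-\Omega(n\log n)},
\]
since $L^2\Delta q=O(n^{-0.1}\log^6n)$.
\end{proof}

\subsection{Moderate densities: sprinkled 4-cycles}

\begin{tcolorbox}
\begin{lemma}\label{lem:moderate}
If $n^{-0.6}\le p\le\sqrt{2/n}$, then $\PP(\B)=e^{-\omega(n)}$.
\end{lemma}
\end{tcolorbox}

\begin{proof}
We first show that, with probability $1-e^{-\omega(n)}$, there are at least $cn^4$ candidates of length $4$, where $c>0$ is an absolute constant.
Put $\Gamma=n/\sqrt{\log n}$.
The probability that some in-degree of $G$ exceeds $\Gamma$ is at most $2n2^np^{\Gamma}=e^{-\omega(n)}$.
Call two vertices on the same side \emph{compatible} if they have no common out-neighbour in $G$.

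Expose the out-neighbourhoods in $G$ of $\lfloor n/2\rfloor$ vertices of $V_1$.
By \eqref{eq:deg} and the preceding estimate, except with probability $e^{-\omega(n)}$, these vertices include a set $P$ of size at least $n/4$ with out-degrees at most $\Delta$, and each $w\in V_2$ has $\Gamma_w\le\Gamma$ in-neighbours in $P$.
For each unexposed $v\in V_1$, let $Y_v$ count the vertices of $P$ compatible with $v$.
The variables $Y_v$ are conditionally independent, and
\[
\EE Y_v\ge\frac n4(1-p)^{\Delta}\ge\frac{e^{-15}n}{4},\qquad
\operatorname{Var}Y_v\le p\sum_w\Gamma_w^2\le p\Gamma n\Delta=o(n^2).
\]
By Chebyshev's inequality, $Y_v<e^{-15}n/8$ with probability $o(1)$.
The probability that this happens for at least half of the unexposed vertices is at most $2^no(1)^{n/4}=e^{-\omega(n)}$.

So, outside an event of probability $e^{-\omega(n)}$, there are $\Omega(n^2)$ compatible pairs in $V_1$, and likewise in $V_2$.
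Taking one pair from each side gives $\Omega(n^4)$ quadruples.
At most $2n\Gamma\cdot n^2=o(n^4)$ of them span an arc of $G$.
Each of the others carries a candidate 4-cycle, as required.

Fix such a $G$, and let $\eta=c/2$.
A vertex lies on at most $n^3$ cycles of length $4$.
So any set $U$ of at most $\eta n$ vertices avoids at least $cn^4/2$ candidate 4-cycles.
The expected number of these contained in $H$ is $\mu=\Omega(n^4q^4)=\Omega(n^{1.6})$.
A 4-cycle shares exactly one arc with $O(n^2)$ others, exactly two arcs with $O(n)$ others, and three arcs with no other.
Hence, in Janson's inequality,
\[
\Sigma=O\big(\mu(1+nq^2+n^2q^3)\big)=O(\mu n^{0.2}).
\]
The probability that $U$ meets every candidate in $H$ is therefore $e^{-\Omega(n^{1.4})}$.
A union bound over the at most $4^n$ sets $U$, together with Lemma~\ref{lem:defect}, completes the proof.
\end{proof}

\subsection{Low densities: nearly acyclic digraphs}

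A \emph{feedback set} is a set of vertices that meets every cycle.
The next lemma is a standard consequence of ball growing~\cite{LR,Sey}.

\begin{tcolorbox}
\begin{lemma}\label{lem:fvs}
A digraph with at most $2n$ vertices and no cycle of length at most $L$ has a feedback set of size $O(n\log^2n/L)=o(n)$.
\end{lemma}
\end{tcolorbox}

\begin{proof}
Let $\rho=\lfloor L/2\rfloor$, and define $\delta=O(\log n/L)$ by $(1+\delta)^\rho=2n$.
We show by induction that such a digraph on $N$ vertices has a feedback set of size at most $\delta N\log_{3/2}N$.
This is clear for $N\le2$.

For $N\ge3$, the out-ball and the in-ball of radius $\rho$ about a vertex share only their centre.
So one of them has at most $(N+1)/2\le2N/3$ vertices.
Reversing all arcs if necessary, assume it is the out-ball, and write $B_j$ for the out-ball of radius $j$.
By the choice of $\delta$, some $j<\rho$ has $|B_{j+1}|\le(1+\delta)|B_j|$.
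After deleting $B_{j+1}\setminus B_j$, every cycle lies inside $B_j$ or outside $B_{j+1}$.
Applying induction to these two parts gives a feedback set of size at most
\[
\delta|B_j|+\delta|B_j|(\log_{3/2}N-1)+\delta(N-|B_j|)\log_{3/2}N=\delta N\log_{3/2}N.\qedhere
\]
\end{proof}

We now estimate the number of packings jointly with the probability of being nearly acyclic.
The idea is to choose one out-neighbour for each vertex, in a way that records both a packing and, approximately, a topological order.
Summing over these choices gives a factor $d^{2n}$.
The order forbids about $n^2$ arcs, which gives a factor of about $e^{-dn}$.
The product is exponentially small because $d^2e^{-d}\le4/e^2<1$ for every $d$.

\begin{tcolorbox}
\begin{lemma}\label{lem:joint}
There is an absolute constant $\eta_0>0$ with the following property.
Let $\mathcal A$ be the event that there is no PNE and $\D$ has a feedback set of size at most $\eta_0n$.
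Then $\EE[Z\,\mathbf 1_{\mathcal A}]\le2\,(0.88)^n$ for all large $n$ and all $p$.
\end{lemma}
\end{tcolorbox}

\begin{proof}
Fix a digraph in $\mathcal A$ and a packing $\mathcal P$ in it.
Let $I$ be the set of isolated vertices, and let $F\subseteq V\setminus I$ be a feedback set with $|F|\le\eta_0n$.
By \eqref{eq:sinks}, $I$ lies on one side, and every vertex outside $I$ has an out-neighbour.

\emph{Heights.}
Call the vertices of $F\cup V(\mathcal P)$ \emph{anchors}.
Give rank $0$ to those in $F$.
Give the other anchors distinct positive integer ranks that decrease along every path of the acyclic digraph $\D-F$.
For an anchor $v$, let $\hgt(v)$ be $2n$ times its rank.
Let $\phi(v)$ be its successor in $\mathcal P$ if $v\in V(\mathcal P)$, and any out-neighbour otherwise.
For every other $v\notin I$, define recursively
\[
\hgt(v)=1+\max_{v\to w}\hgt(w),
\]
and let $\phi(v)$ be an out-neighbour attaining the maximum.
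The recursion is well founded because $\D-F$ is acyclic.

Iterating $\phi$ from $v$ reaches a first anchor $\alpha(v)$ after $\dep(v)<2n$ steps, where $\dep(v)=0$ for anchors.
We have $\hgt(v)=\hgt(\alpha(v))+\dep(v)$, and
\begin{equation}\label{eq:down}
\hgt(v)>\hgt(w)\quad\text{for every arc }v\to w\text{ with }v\notin F.
\end{equation}
This is immediate if $v$ is not an anchor.
If $v$ is an anchor, then $\alpha(w)$ either lies in $F$ or is reached from $v$ by a nontrivial path in $\D-F$.
In both cases it has smaller rank than $v$.

\emph{Patterns.}
Partition $V\setminus I$ into \emph{classes} according to the rank of $\alpha(v)$.
List the classes by increasing rank.
Cut this list greedily into consecutive \emph{groups}, each of which is a single class or has at most $n/40$ vertices.
Any two consecutive groups together have more than $n/40$ vertices, so there are at most $160$ groups.
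For an anchor $v$, let $\lambda(v)$ be the index of its group; note that $\lambda=1$ on $F$.
Call
\[
\big(I,\ \phi,\ F,\ F\cap V(\mathcal P),\ \lambda\big)
\]
the \emph{pattern} of $(\D,\mathcal P)$.
It determines $\mathcal P$, which consists of the cycles of $\phi$ through $F\cap V(\mathcal P)$.
It therefore also determines the anchors, the functions $\alpha$ and $\dep$, the partition into classes, and the ordered partition into groups.

Deleting $F$ from $\mathcal P$ leaves at most $|F|$ paths, and $\lambda$ is monotone along each.
So $\lambda$ can be specified by listing at most $160\eta_0n$ vertices, one at the start of each constant stretch, together with their labels.
For given $I$ and $\phi$, the number of patterns is thus at most
\[
\binom{2n}{\le\eta_0n}\,2^{\eta_0n}\binom{2n}{\le160\eta_0n}\,160^{160\eta_0n},
\]
where $\binom{N}{\le x}=\sum_{j\le x}\binom Nj$.
Choose $\eta_0\le1/40$ small enough that this is at most $1.1^n$.

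\emph{The probability of a pattern.}
Let $i=|I|$.
A pattern requires the $2n-i$ arcs $v\to\phi(v)$, and forbids the $2ni$ arcs incident with $I$.
Consider the $n(n-i)$ pairs of non-isolated vertices on opposite sides.
At most $\eta_0n^2$ of them meet $F$, and at most $n^2/40$ lie in the same group but in different classes.
For every other pair, the pattern determines how the two heights compare.
By \eqref{eq:down}, it then forbids a specific arc between them.
In total it forbids at least
\[
2ni+n(n-i)-n^2/20=n(0.95n+i)
\]
arcs.
For any pattern that occurs, the required and forbidden arcs are disjoint.
So $\D$ meets its requirements with probability at most $p^{2n-i}e^{-d(0.95n+i)}$.

Different packings of a digraph have different patterns.
There are at most $2\binom ni$ choices of $I$ and $n^{2n-i}$ choices of $\phi$.
Therefore
\[
\EE[Z\,\mathbf 1_{\mathcal A}]
\le2\,(1.1)^n\sum_{i=0}^n\binom ni d^{2n-i}e^{-d(0.95n+i)}
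=2\,(1.1)^n\big(d^2e^{-0.95d}+de^{-1.95d}\big)^n.
\]
For all $d\ge0$, the expression in parentheses is at most $\big(\frac{2}{0.95e}\big)^2+\frac1{1.95e}<0.8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
On $\B$ there is no cell at which both players win.
So if $p\ge\sqrt{2/n}$, then $4^n\PP(\B)\le(4e^{-2})^n$.
If $n^{-0.6}\le p\le\sqrt{2/n}$, apply Lemma~\ref{lem:moderate}.

If $p\le n^{-0.6}$, then $G$ is empty, $H=\D$, and every cycle of length at most $L$ is a candidate.
Lemma~\ref{lem:defect} with $\eta=\eta_0/2$, followed by Lemma~\ref{lem:fvs}, gives $\PP(\B\setminus\mathcal A)=e^{-\omega(n)}$.
By Lemma~\ref{lem:joint},
\[
\EE\big[\min\{4^n,Z\}\,\mathbf 1_{\B}\big]\le4^ne^{-\omega(n)}+2\,(0.88)^n.\qedhere
\]
\end{proof}

The proof of Theorem~\ref{thm:main}(i) is now complete.

\section{A matching lower bound}\label{sec:lower}

We return to arbitrary $k\ge2$ and $n\ge2$.
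By fixing its random choices, we may assume that the algorithm is deterministic.
We may also assume that it reads no entry twice.
Its output must be an equilibrium for every way of filling in the unread entries.

\subsection{What a correct algorithm must see}

At any point of the execution, call a cell \emph{full} if all $k$ of its entries have been read and are wins.
Call a line \emph{blank} if at least $n-1$ of its entries have been read and the first $n-1$ read were zeros.
Call a box $X$ \emph{sustained} if each of its actions owns a win that has been read and is at a cell of $X$.

\begin{tcolorbox}
\begin{lemma}\label{lem:cert}
When a correct algorithm halts, both of the following hold.
\begin{enumerate}
\item[(i)] There is a full cell, or at least $n-1$ entries have been read.
\item[(ii)] There is a blank line or a sustained box.
\end{enumerate}
\end{lemma}
\end{tcolorbox}

\begin{proof}
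Let $X$ be the product of the supports of the output.

Suppose (i) fails.
Take $\bm a\in X$ and a player $i$ such that $u_i(\bm a)$ is not a known win.
Some $w\in V_i\setminus\{a_i\}$ owns no entry that has been read.
Set all entries owned by $w$ to $1$, and all other unread entries to $0$.
Then $w$ earns $1$ and $a_i$ earns less, a contradiction.

For (ii), suppose $X$ is not sustained, so some $v\in X_i$ owns no known win at a cell of $X$.
Set all unread entries to $0$.
Then $v$ earns $0$, and since $v$ is a best response, so does every action of $V_i$.
Take any line of player $i$ that meets $X$.
It contains no known win.
If it had an unread entry with owner other than $v$, changing that entry to $1$ would make its owner strictly better than $v$.
Hence the line is blank.
\end{proof}

\subsection{The cost of seeing it}

\begin{tcolorbox}
\begin{lemma}\label{lem:cost}
After at most $t$ adaptive reads,
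\begin{align*}
\PP(\text{some cell is full})&\le tp^k,\\
\PP(\text{some line is blank})&\le 4tp/(e^{np}-1),\\
\PP(\text{some box is sustained})&\le k^{k+1}\big(tp^2+t^kp^{k+1}\big).
\end{align*}
\end{lemma}
\end{tcolorbox}

\begin{proof}
At most $t$ cells are inspected.
When a cell is first inspected, the conditional probability that all its entries are wins is $p^k$.
This proves the first bound.

Let $\pi$ be the probability that some line is blank.
For $0\le j\le n-2$, let $N_j$ count the lines that receive a $(j+1)$st read after their first $j$ reads returned zeros.
Just before that read, the conditional probability that the line goes on to become blank is at most $(1-p)^{n-1-j}$.
Hence $\pi\le(1-p)^{n-1-j}\EE N_j$.
Since $\sum_jN_j\le t$,
\[
t\ge\pi\sum_{j=1}^{n-1}(1-p)^{-j}
\ge\pi\sum_{j=1}^{n-1}e^{jp}
\ge\frac\pi4\sum_{j=1}^{n}e^{jp}
\ge\pi\,\frac{e^{np}-1}{4p}.
\]

For the third bound, call the reading of $u_i(\bm a)$ \emph{promising} if every coordinate of $\bm a$ occurs in the cell of some win read earlier.
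Suppose that reading $u_i(\bm a)$ creates the first sustained box $X$.
Then this entry is a win and $\bm a\in X$.
We claim that the read was promising.
For $j\ne i$, the action $a_j$ owns an earlier win at a cell of $X$.
If $a_i$ occurred in the cell of no earlier win, then $X_i\setminus\{a_i\}$ would be nonempty, and deleting $a_i$ from $X$ would give a box that was already sustained.
This proves the claim.

Let $Y$ be the total number of wins read.
There are at most $kY^k$ promising reads.
Whether a read is promising is known before it is made, so the probability that some promising read finds a win is at most $kp\,\EE Y^k$.
Finally, $Y$ is stochastically dominated by a binomial variable with parameters $\lfloor t\rfloor$ and $p$.
Expanding the $k$th power of that variable gives $\EE Y^k\le k^k\big(tp+(tp)^k\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\eps=1/(16k^{k+1})$ and $t=\eps T$.
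We show that the algorithm halts within $t$ reads with probability at most $1/2$.
The theorem then holds with $c_k=\eps/2$.

If $t<n-1$, then Lemma~\ref{lem:cert}(i) and Lemma~\ref{lem:cost} bound this probability by $tp^k\le\eps$.
Otherwise $n/2\le t\le\eps(n+p^{-1-1/k})$.
This forces $n\le p^{-1-1/k}$, and hence $t\le2\eps p^{-1-1/k}$.
We also have $t\le\eps(e^{np}-1)/p$.
Lemma~\ref{lem:cert}(ii) and Lemma~\ref{lem:cost} now bound the probability by
\[
4\eps+k^{k+1}\big(2\eps+(2\eps)^k\big)\le\tfrac12.\qedhere
\]
\end{proof}

\section{Conclusion}

For any fixed number of players, the expected cost of solving a random win-lose game is $\Theta(T_k(n,p))$ at every density.
The theorem leaves two natural variants open.
The first allows the players to have different densities or different numbers of actions.
The two-player case with one dense and one sparse matrix seems to need a structure other than stable cycles.
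The second allows the algorithm a small probability of error.
Our lower bound uses correctness on every input, and we do not determine how much can be saved by dropping that requirement.

\end{document}
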